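# The measurement-induced phase boundary of the $l$-bit chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical measurement rate of the two-body $l$-bit Hamiltonian up to constant factors in its exponent. Let the couplings decay as $e^{-m|i-j|}$ with $m$ large, and let the measured operator have overlap $O$ with the $l$-bit. For every disorder realization we prove an area law at rates $p\ge\exp[-cm/(1-O^2)]$. For every realization obeying an explicit nonresonance condition we prove a volume law at all rates $0<p\le\exp[-Cm/(1-O^2)]$. For these chains $\ln(1/p_c)$ is therefore of order $m/(1-O^2)$, uniformly in the measurement angle. In the volume-law phase, extensive entanglement develops in a time linear in the system size. The proofs treat the Born rule exactly and use no replica limit or random gates.

---

A many-body localized (MBL) chain is described by conserved $l$-bits with exponentially decaying interactions [1]. These interactions make entanglement grow logarithmically in time [2]. Random local measurements, which drive a transition from volume-law to area-law entanglement in chaotic circuits [3], have two effects on such a chain. They disentangle the measured qubit, and they also break the conservation laws that keep the dynamics slow.

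This competition has been studied numerically. Lunt and Pal found a transition for measurements transverse to the disorder field, but none for longitudinal ones [4]. Ippoliti *et al.* found a volume-law phase in a finite-range Clifford $l$-bit model [5]. Tang, Kattel, Pal, Yuzbashyan, and Pixley then argued that a transition occurs at every angle [6]. From simulations of a disordered Ising chain with up to 20 spins, they fitted $p_c\sim\exp[-\alpha W/(1-O^2)]$, where $W$ is the disorder strength. For the $l$-bit Hamiltonian they studied one angle and observed a saturation time linear in the length $L$. On the rigorous side, McGinley, Ho, and Malz proved extensive measurement-induced entanglement for random shallow circuits in two dimensions [7]. Their argument uses strict locality and measurements that form 2-designs, and the monitored $l$-bit chain has neither.

In this work we bound the critical rate of the $l$-bit chain from both sides. The bounds derive the factor $1/(1-O^2)$ and show that in this model it multiplies the inverse localization length. We know of no earlier proof of either bound. Three ideas come from earlier work. We view the dynamics as a measured two-dimensional graph state (see, e.g., Ref. [8]), exchange two copies on a cluster as in disagreement percolation [9], and adapt the domain-wall decomposition of Ref. [7].

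We consider an open chain of $L$ qubits with

$$
H=\sum_i h_i\tau^z_i+\sum_{i<j}J_{ij}\tau^z_i\tau^z_j,\qquad |J_{ij}|\le e^{-m|i-j|},\quad m\ge2. \tag{1}
$$

The protocol is that of Ref. [6]. Each time step applies $e^{-iH}$ and then, independently at each site with probability $p$, measures

$$
M_i=\cos\theta\,\tau^z_i+\sin\theta\,\tau^x_i,\qquad 0<\theta\le\pi/2. \tag{2}
$$

The overlap with the $l$-bit is $O=2^{-L}\mathrm{Tr}(M_i\tau_i^z)=\cos\theta$. A cut divides the chain into a left part $A$ and a right part $B$. We write $S(t)$ for the von Neumann entropy of $A$ at fixed $H$, averaged over measurement locations and Born outcomes.

Two parameters control the dynamics:

$$
q=1-O^2,\qquad N=\frac{\ln(1/p)}{m}. \tag{3}
$$

A qubit dephases with its neighbors out to distance $N$ between two measurements. Once dephased, it reverses its outcome with probability $q/2$. We will see that the product $qN$ selects the phase. From here on, $c$ and $C$ denote positive absolute constants that may change from line to line.

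**Theorem 1.** *There are absolute constants $c_1>0$ and $m_0$ with the following property. If $m\ge m_0$ and $qN\le c_1$, then*

$$
S(t)\le C(N+1)\ln(N+2) \tag{4}
$$

*for every $L$, cut, and $t$, starting from any product of eigenstates of the $M_i$. The same bound holds for $\limsup_{t\to\infty}S(t)$ from any pure initial state.*

A volume law needs an assumption on the couplings, since Eq. (1) allows them to vanish. For $0<\gamma\le1$, call site $i$ *$\gamma$-nonresonant* if

$$
\mathrm{dist}\Big(n_ih_i+\sum_{j\ne i}n_jJ_{ij},\ \pi\mathbb Z\Big)\ge\gamma e^{-2mr} \tag{5}
$$

for every nonzero integer vector $n$ with entries $|n_j|\le4$. Here $r$ is the smallest $|i-j|$ with $n_j\ne0$.

The End Matter gives ensembles of independent random couplings in which every site satisfies Eq. (5) with $\gamma=1/20$. It also treats the *uniform ensemble*, with $h_i=h\eta_i$, $J_{ij}=\eta_{ij}e^{-m|i-j|}$, and independent $\eta$ uniform on $[0,1]$. There, for $h\ge1$ and $m\ge9$, a given site fails the condition with probability at most $C\sqrt\gamma$.

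**Theorem 2.** *There are absolute constants $C_1$ and $b>0$ with the following property. Let $qN\ge C_1$, and let every site within distance $d$ of the cut be $p^b$-nonresonant, where $CN\le d\le\min(|A|,|B|)$. Then, for every pure initial state and all $t\ge Cp^{-1}\ln L$,*

$$
S(t)\ge c\,q\,\min(d,\ Npt). \tag{6}
$$

Both theorems are proved in the End Matter. To obtain the phase boundary, take chains of increasing length with $m\ge m_0$ and all sites $\gamma$-nonresonant. Let $p_c^-$ be the largest rate below which the late-time half-chain entropy always obeys a volume law. Let $p_c^+$ be the smallest rate above which it always obeys an area law. The theorems give

$$
\min\Big\{\gamma^{1/b},\ \exp\Big[-\frac{C_1m}{1-O^2}\Big]\Big\}\le p_c^-\le p_c^+\le\exp\Big[-\frac{c_1m}{1-O^2}\Big]. \tag{7}
$$

Both phases thus exist at every nonzero angle. The critical rate has an essential singularity as the measurement aligns with the $l$-bit, with $\ln(1/p_c^\pm)$ of order $m/\theta^2$. The size of the fields $h_i$ enters neither bound, so at fixed $\gamma$ increasing them cannot drive $p_c$ to zero.

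Equation (6) also fixes the time scale. From a product state, $S(t)\le Ct$. Indeed, each Ising term crossing the cut produces entanglement at a rate of at most $C|J_{ij}|$ [10], and local measurements do not raise the average. Conversely, for large $L$ the half-chain entropy is at least $cqL$ by the time $L/(Np)$. At fixed $p$ in the range of Theorem 2, the time needed to reach this extensive value is therefore of order $L$.

Our results have three limitations.

- They concern the $l$-bit model and do not cover the microscopic Ising chain. The perturbative estimate $m\sim\ln W$ would turn Eq. (7) into a power law in $W$ at fixed $O$, but this inference is heuristic.
- An infinite chain from the uniform ensemble contains rare resonant sites, and persistent rare regions can matter in monitored chains [11]. For that ensemble Theorem 1 holds in full. Theorem 2 gives a disorder-averaged late-time entropy of at least $cq\min(L,p^{-b/2})$ for $L\ge CN$, and we do not prove a volume law beyond that length.
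- The constants are not optimized, and we do not prove $p_c^-=p_c^+$.

In summary, the phase of a monitored nonresonant $l$-bit chain is set by $(1-O^2)\ln(1/p)/m$. The chain obeys an area law when this number is small and a volume law when it is large.

## End Matter

### Sum over segments

Cut the worldline of each site at its measurements, and call the pieces *segments*. Along a segment $v$, the operator $\tau^z$ has a constant value $z_v=\pm1$. Write $|z\rangle$ for eigenstates of $\tau^z$ and $|x\rangle$ for eigenstates of $M$, so that $|\langle x|z\rangle|^2=(1+xzO)/2$.

A segment that starts with outcome $x_v^-$ and ends with outcome $x_v$ is *closed*. It has amplitude

$$
b_v(z_v)=\langle x_v|z_v\rangle\langle z_v|x_v^-\rangle .
$$

The last segment on each site is *open* and lacks the first factor. For fixed measurement locations, the unnormalized state with outcome record $x$ is

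$$
\psi_x=\sum_z\prod_vb_v(z_v)\,e^{-i\Phi(z)}|z_{\rm open}\rangle,\qquad
\Phi=\sum_v\phi_vz_v+\sum_{\{u,v\}}\phi_{uv}z_uz_v. \tag{8}
$$

Here $\phi_v$ is $h_i$ times the duration of $v$, and $\phi_{uv}$ is $J_{ij}$ times the time during which $u$ and $v$ coexist. For a general initial state, its wavefunction replaces the factors $\langle z_v|x_v^-\rangle$ of the first segments.

### Area law

*Reduction to two copies.* Let $A'$ be $A$ without the $r$ sites next to the cut, and measure those $r$ sites at time $t$. Let $F$ exchange two copies of $A'$, and define

$$
\Gamma_r=\sum_x\|(1-F)\,\psi_x\otimes\psi_x\| .
$$

This is the Born average of $(2-2\,\mathrm{Tr}\rho_{A'}^2)^{1/2}$, so it bounds the average weight outside the largest Schmidt component. Keeping that component for each of the $2^r$ extra outcomes approximates the original state with Schmidt rank at most $2^r$. The original Schmidt weight beyond rank $2^r$ is therefore at most $\Gamma_r$ on average. For $r\ge|A|$ we set $\Gamma_r=0$.

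Give the $k$th Schmidt component the comparison weight $2^{-2\lceil\log_2k\rceil-1}$. These weights sum to at most one, so Gibbs' inequality yields

$$
S(t)\le\Big(1+2\sum_{r\ge0}\min(1,\mathbb E\Gamma_r)\Big)\ln2, \tag{9}
$$

where $\mathbb E$ averages over locations.

*Graph expansion.* For the configurations $z,z'$ of the two copies, put $\sigma=(z+z')/2$ and $\delta=(z-z')/2$. Then

$$
\Phi(z)+\Phi(z')=2\sum_v\phi_v\sigma_v+2\sum_{\{u,v\}}\phi_{uv}(\sigma_u\sigma_v+\delta_u\delta_v).
$$

The signs of $\delta$ enter the amplitude only through the last term.

Take the closed segments as vertices. Merge the open segments of $A'$ into one further vertex, and those of $B$ into another. Write the $\delta\delta$ phase factor between each pair of distinct vertices as $1+f$, and expand the product as a sum over graphs. Each $f$ satisfies $|1+f|=1$ and $|f|\le w$, where $w_{uv}=2\min(1,|\phi_{uv}|)$ and $w$ is summed over the members of a merged vertex.

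Suppose a graph does not connect $A'$ to $B$. Reversing $\delta$ on the component of $A'$ then preserves the amplitude and acts as $F$ on the output. Such graphs are annihilated by $1-F$.

Every other graph contains a *bridge*. A bridge is either the edge $A'B$, or a connected component $G$ of the subgraph of closed segments with edges to both $A'$ and $B$. We apply inclusion–exclusion over nonempty families of bridges.

Fix the vertex sets of a family, and let $\mathcal G$ be their union. Each $v\in\mathcal G$ carries an edge, which forces $\delta_v=\pm1$ and $\sigma_v=0$. Edges not touching $\mathcal G$ can be summed freely. This gives $\psi_x^{\mathcal G}\otimes\psi_x^{\mathcal G}$, where $\psi^{\mathcal G}_x$ is Eq. (8) with the segments of $\mathcal G$ omitted.

For each choice of $(x_v)_{v\in\mathcal G}$, the vector $\psi^{\mathcal G}_x$ describes a valid protocol: the site is decoupled during $v$ and then prepared in $|x_v\rangle$. Hence $\sum_x\|\psi_x^{\mathcal G}\|^2=2^{|\mathcal G|}$. Each $v\in\mathcal G$ also contributes $|b_v(+)b_v(-)|=q/4$ and has two values of $\delta_v$. The total weight per segment is therefore $q$.

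The edges from $G$ to $A'$ sum to $\prod_{u\in G}(1+f_{uA'})-1$. This is a diagonal operator on the output, of norm at most $\sum_{u\in G}w_{uA'}$, and likewise for $B$. A prescribed edge $A'B$ contributes a diagonal operator of norm at most $w_{A'B}$.

For the edges inside $G$ we use Penrose's inequality [12]. It states that if all $|1+f|\le1$, the sum of $\prod f$ over connected graphs is bounded in modulus by the sum of $\prod|f|$ over spanning trees. Altogether,

$$
\Gamma_r\le\min\{\sqrt2,\ 2(e^Y-1)\}\le4Y,
$$

where

$$
Y=w_{A'B}+\sum_Gq^{|G|}\Big(\sum_{\text{trees on }G}\prod w\Big)\sum_{u\in G}w_{uA'}\sum_{v\in G}w_{vB}. \tag{10}
$$

*Average over locations.* Label each segment by its site and end time. An end time before $t$ occurs with probability $p$, and the end time $t$ with probability at most one. Given the end points, distinct segments extend backward over disjoint sets of measurement trials. Their durations $\ell_v$ are thus dominated by independent geometric variables of mean $1/p$. Each $w_{uv}$ increases when a segment is extended backward, so we may use these independent durations in Eq. (10).

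Set $a_v=(1+p\ell_v)/2$. For $u$ and $v$ on sites $i$ and $j$, we have $w_{uv}\le4a_v\min(1,|J_{ij}|/p)$. The end times at which $v$ overlaps $u$ have total weight at most $1+p\ell_u+p\ell_v\le4a_ua_v$. Since $\mathbb E[a_v^3e^{a_v}]\le C$, it follows that

$$
\sum_vw_{uv}\,e^{|i-j|/(N+1)}\,2a_ve^{a_v}\le C_2Da_u, \tag{11}
$$

$$
D=2\sum_{l\ge1}\min\big(1,e^{m(N-l)}\big)e^{l/(N+1)} .
$$

The sum over $v$ includes the end-time weights and the average over $\ell_v$.

We always have $D\le2e(N+2)$, and $D\le4e^{1-(m-1)/2}$ when $N\le1/2$. For small $c_1$ and large $m_0$, the hypotheses of Theorem 1 therefore give $C_2qD\le1/2$.

We now use the standard induction on depth [13]. The sum over trees rooted at $u$, with weight $q$ for each other vertex, is at most $\exp(q\sum_vw_{uv}e^{a_v})\le e^{a_u}$.

Each term of Eq. (10) is a path from an open segment of $A'$ to one of $B$, with such trees attached to its interior vertices. Sum along the path from the $B$ end using Eq. (11). The last edge gives a factor $C_2D$, each interior vertex gives at most $1/2$, and the exponential weights give decay with the distance. Summing over the starting site gives

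$$
\mathbb EY\le C(N+1)^2e^{-r/(N+1)} .
$$

Equation (9) now implies Eq. (4).

For an arbitrary initial state, restart the process at the first step in which all sites are measured. That time is almost surely finite, and the entropy never exceeds $L\ln2$. This proves the late-time statement. ∎

### Interfaces and patches

We turn to Theorem 2. Three absolute constants will be chosen in order: a large multiple of four $\kappa$, a large power of two $K$, and a small $\epsilon$. We set $b=\epsilon/10$ and choose $C_1$ last. Since $N\ge C_1$, we may assume that $N$ is large.

At time $t$, apply to each site the measurement with Kraus operators $\sum_z\langle x|z\rangle\,|z\rangle\langle z|$. Being local, it cannot increase the average entanglement. It gives the open segments the same amplitudes $b_v$ as the closed ones.

We also condition on every site having been measured by time $t/2$. This event has probability at least $1/2$ and is independent of the later locations.

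*Bars.* Let $T$ be the power of two in $(1/(2p),1/p]$. The times $t+\frac12-jT$, for integers $j\ge0$, divide the evolution into *periods*. Open segments are taken to extend to $t+\frac12$. Starting at the cut, divide the chain into columns of $w=\lfloor N/(40\kappa)\rfloor$ sites. A *bar* is a column at a period boundary, so the bars form a square lattice.

The operator $\mathrm{Tr}_B\,\psi_x\psi_x^\dagger$ is a sum over a ket configuration $z$ and a bra configuration $z'$. Call a bar below the top row *inactive* if $z=z'$ on all segments crossing it, and *active* otherwise. In the top row, declare the bars of $A$ active and those of $B$ inactive. The trace enforces $z=z'$ on the latter.

*Patches.* To an adjacent pair of bars, $\beta$ inactive and $\beta'$ active, we attach a space-time rectangle called its *patch*. Its time window begins $\kappa$ periods before the earlier bar. It ends one period after the later bar, or at the top row if that comes first.

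The columns of the two bars form the *central cell*, to which we assign the scale $\rho=N$. The patch extends $\lceil2N\rceil$ sites beyond this cell on each side. The outermost $\lceil\epsilon N\rceil$ sites on each side form the *margins*. The remaining sites are divided into at most $C$ cells of scale $\rho=\epsilon N$. Every cell has width at most $\rho/(20\kappa)$.

We subdivide time in two further ways. The times $t+\frac12-jT/K$ are *slices*. The *slots* of scale $\rho$ are consecutive blocks of $\Delta_\rho$ measurement times, counted back from $t$. Here $\Delta_\rho$ is the power of two in $(e^{m\rho/2}/2,\,e^{m\rho/2}]$. Every slice is a slot boundary.

Put $k=\kappa/4$. A worldline is *rich* if at least $k$ of its segments lie within the first $\kappa$ periods of the window and cross a period boundary. Among the segments meeting the patch we mark three disjoint kinds.

- A *single* lies in a margin, lies on a line that is not rich, or crosses no slice.
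- The *tuple* of a rich line outside the margins consists of the first $k$ segments that make it rich.
- A *witness* lies on a rich line in the column of $\beta$, is contained in the window, and exists at the times of both bars.

Singles and tuples are called *groups*. Every line of the patch carries at least one group.

A patch is *regular* if the following four conditions hold.

1. No two of its measurements share a slot of scale $N$.
2. Each cell of scale $\rho$ meets at most $\rho/10$ segments.
3. It has at least $w/10$ witnesses.
4. It has at most $w/280$ singles.

Condition 1 fails with probability at most $CN^2p\Delta_N\le CN^2e^{-N}$. The other three concern sums of independent contributions from the lines, each with bounded exponential moments.

A line meets at most $\kappa+3$ segments on average. It is unmeasured in a given period with probability between $0.36$ and $0.61$. It is therefore rich except with probability $e^{-c\kappa}$, and a line of $\beta$ carries a witness with probability at least $1/5$. The expected number of singles is at most

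$$
CN\kappa\,(e^{-c\kappa}+K^{-1}+\epsilon),
$$

where $c$ and $C$ do not depend on $\kappa$, $K$, or $\epsilon$.

Choose $\kappa$, $K$, and $\epsilon$ so that this expectation is at most $w/560$ and $120N\,2^{-k/16}\le w/280$. Chernoff bounds then show that a patch is regular except with probability $e^{-cN}$.

Regularity depends only on the number of measurements on each line in each slot of scale $N$. Given disjoint regular patches, fix all measurement locations outside their cells. For each measurement $e$ in a cell of scale $\rho$, fix its site and its slot of scale $\rho$. The positions within the slots are then independent uniform *shifts* $s_e\in\{0,\dots,\Delta_\rho-1\}$.

**Lemma.** *Take $n'\ge0$ adjacent pairs $(\beta,\beta')$, none contained in the top row. Suppose that their patches are disjoint and regular, lie after time $t/2$, and lie within distance $d$ of the cut. Let $X_x$ be the part of $\mathrm{Tr}_B\,\psi_x\psi_x^\dagger$ in which every $\beta'$ is active, while every $\beta$ and any further prescribed bars are inactive. Then*

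$$
\mathbb E_s\sum_x\|X_x\|_2\le\big(Ce^{-qw/140}\big)^{n'}. \tag{12}
$$

*Proof of Theorem 2.* Start between the two top bars at the cut, and follow the interface between active and inactive bars for $n=\lfloor c\min(d/N,pt)\rfloor$ steps. Each step reveals the two far corners of a plaquette, and we turn left when there is a choice. The path never crosses an edge twice and cannot leave through the top row. For small $c$, all patches along it lie in the region required by the Lemma.

There are at most $4^n$ possible records of this exploration, and they partition the pairs $(z,z')$. Each record prescribes at most $2n$ bars. A patch overlaps a bounded number of others, so each record contains at least $n/C$ pairs with disjoint patches. These patches are regular independently of one another, and we apply the Lemma to the regular ones.

For every other active bar of the record below the top row, write $1_{\rm active}=1-1_{\rm inactive}$. This produces at most $4^n$ terms of the form covered by the Lemma. The Born and location average of $\|\rho_A\|_2$ is therefore at most

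$$
16^n\big(Ce^{-qw/140}+e^{-cN}\big)^{n/C}\le e^{-cqNn}
$$

once $qN\ge C_1$. The entropy is at least $-2\ln\|\rho_A\|_2$, so Jensen's inequality gives Eq. (6). ∎

### Patch estimate

We prove the Lemma in five steps. Let $U$ be the set of segments that meet the patches.

*1. Long-range tails.* Let a measurement $e$ on site $i$ separate the segments $v$ and $v^+$. Define

$$
\omega_e(z)=(z_v-z_{v^+})\Big(h_i+\sum_jJ_{ij}z_j\Big),
$$

where $j$ runs over the other lines of its patch. The value $z_j$ is taken during the slot of $e$, which is unambiguous by condition 1. We can then write

$$
\Phi(z)=\Phi_0(z)+\sum_es_e\,\omega_e(z)+\sum_{\{u,v\}}g_{uv}(s)z_uz_v .
$$

Here $\Phi_0$ is the phase at $s=0$, with the couplings between each witness and the lines outside its patch deleted. The coefficients $g$ contain these deleted couplings and the effect of each shift on the lines outside its patch.

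A shift of scale $\rho$ is at distance at least $\rho$ from those lines. It contributes at most $C\Delta_\rho e^{-m\rho}\le Ce^{-m\rho/2}$ to $\sum\max_s|g_{uv}|$. A witness contributes at most $CTe^{-2mN}\le Ce^{-mN}$. Each patch has at most $CN$ shifts and witnesses, so $\sum\max_s|g_{uv}|\le n'$.

Expand $e^{-igz_uz_v}=\cos g-iz_uz_v\sin g$ in both ket and bra, and use the triangle inequality. At the cost of a factor $e^{2n'}$, we may set $g=0$, provided that we allow fixed $\tau^z$ gates to be inserted in the ket and in the bra.

*2. Classical probabilities.* Adjoin to $B$ a register that copies the variables on the prescribed inactive bars. The partial trace then enforces their inactivity.

For $z\in\{\pm1\}^U$, let $\Psi_x(z)$ be the resulting ket with phase $\Phi_0$, summed over the variables outside $U$. It does not depend on the shifts. Define $\Psi'_x(z)$ in the same way for the bra. Set $P(x,z)=\|\Psi_x(z)\|^2$ and $P'(x,z)=\|\Psi'_x(z)\|^2$.

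Each of $P$ and $P'$ is the outcome distribution of a protocol in which $\tau^z$ is also measured at the start of every segment of $U$. Each has two properties.

(a) The signs $\zeta_v=z_vx_v^-$ and $z_vx_v$, for $v\in U$, are all independent and have mean $O$. This follows by applying the Born rule in time order. In particular, the variables $y_v=x_vx_v^-$ are independent and equal $-1$ with probability $q/2$.

(b) Given $x$, each witness variable is independent of all other variables in $U$ and has weights $|b_v|^2$. Indeed, $\Phi_0$ couples it only to $U$, so it affects the norm of $\Psi_x(z)$ only through $b_v$. It is uniform when $y_v=-1$.

*3. Classes.* For fixed $x$, we give each group a label. A single has the label $\zeta_v$. A tuple has the label

$$
\Big\lfloor\frac12+\frac{x_*}{k}\sum_{v\in\text{tuple}}(z_v-\bar z_v)\Big\rfloor\in\{-2,\dots,2\},
$$

where $\bar z_v=x_v^-\,\mathbb E[\zeta_v|y_v]$ and $x_*$ is the outcome that starts the tuple. A *class* $\lambda$ is the set of configurations with given labels. If two configurations lie in the same class, their averages over any group differ by less than $1$.

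Split $X_x=\sum X_{x\lambda\lambda'}$ according to the classes of ket and bra. The squared norm $\|X_{x\lambda\lambda'}\|_2^2$ is a sum over $z^1,z^4\in\lambda$ and $z^2,z^3\in\lambda'$. A term can be nonzero only if the following conditions hold.

- The pairs $(z^1,z^2)$ and $(z^4,z^3)$ both agree on each $\beta$.
- Both pairs disagree somewhere on each $\beta'$ below the top row.
- On each $\beta'$ in the top row, $z^2=z^3$ and $z^1=z^4$.

Call such quadruples *admissible*. Apart from its shift-dependent phase, each term is bounded by the product of the four vector norms. That product is at most $\frac12[P(x,z^1)P'(x,z^3)+P(x,z^4)P'(x,z^2)]$. The symmetry $(z^1,z^3)\leftrightarrow(z^4,z^2)$ then gives

$$
\mathbb E_s\|X_{x\lambda\lambda'}\|_2^2\le\sum_{z^1\in\lambda,\ z^3\in\lambda'}P(x,z^1)P'(x,z^3)\,R(z^1,z^3), \tag{13}
$$

$$
R=\sum_{\text{admissible }z^2,z^4}\ \prod_e\big|\mathbb E\,e^{is_e\Omega_e}\big|,
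$$

where $\Omega_e=\omega_e(z^1)-\omega_e(z^2)+\omega_e(z^3)-\omega_e(z^4)$.

*4. Counting.* The sum $R$ is at most the product of the corresponding sums over the individual cells. The margins contribute no choices, because $z^4=z^1$ and $z^2=z^3$ on every single.

Fix a cell of scale $\rho$. At each slot boundary of the window, define

$$
Q_{ij}=z_i^1z_j^1-z_i^2z_j^2+z_i^3z_j^3-z_i^4z_j^4 .
$$

The indices run over the lines of the cell and an extra index $0$, with $z_0=1$ in all four copies.

For a measurement $e$ on line $i$, we have $\Omega_e=2(n_ih_i+\sum_jn_jJ_{ij})$ with integers $|n_j|\le4$. Across this measurement, $Q_{i0}$ drops by $2n_i$, and $Q_{ij}$ drops by $2n_j$ for the other lines $j$ of the cell.

Suppose first that $Q$ is not constant in time. Then Eq. (5) applies to some $e$ with $r\le\rho/(20\kappa)$, and

$$
\big|\mathbb E\,e^{is_e\Omega_e}\big|\le\frac1{\Delta_\rho|\sin(\Omega_e/2)|}\le\pi p^{-b}e^{m\rho/(10\kappa)-m\rho/2}.
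$$

We have $p^{-b}\le e^{m\rho/10}$, and condition 2 leaves at most $4^{\rho/10}$ choices of $(z^2,z^4)$. Since $m\ge2$, all these terms together contribute at most $e^{-\rho/2}$.

Suppose next that $Q$ is constant. We claim that at each time

$$
(z^2,z^4)=(z^1,z^3)\ \text{on the whole cell,}\quad\text{or}\quad(z^2,z^4)=(z^3,z^1)\ \text{on the whole cell.} \tag{14}
$$

The constant $Q_{i0}=(z_i^1-z_i^4)+(z_i^3-z_i^2)$ is an even integer. Averaging it over a group on line $i$ gives $|Q_{i0}|<2$, so it vanishes. Thus $(z_i^2,z_i^4)$ is always a permutation of $(z_i^1,z_i^3)$.

At a time when $z_i^1\ne z_i^3$, call line $i$ *direct* if $z_i^2=z_i^1$ and *exchanged* otherwise. Then $Q_{ij}=4z_i^1z_j^1$ if one of the two lines is direct and the other exchanged. In all other cases $Q_{ij}=0$.

Assume that $i$ is direct and $j$ is exchanged at some time. The two lines are never measured together and $Q_{ij}$ is constant. Hence $i$ stays direct, and $z_i^1$ stays constant, throughout the window. It follows that $z_i^4=-z_i^1$ throughout, so their averages over a group differ by $2$. This contradicts $z^1,z^4\in\lambda$ and proves Eq. (14).

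Every segment either crosses a slice or is a single. Equation (14) therefore allows at most $2^{K(\kappa+2)+1}$ choices of $(z^2,z^4)$ in the cell, which is a constant.

In the central cell, constant $Q$ also forces $z^2=z^3$ on the witnesses. If $\beta'$ is in the top row, this is part of admissibility. Otherwise $z^2\ne z^1$ somewhere on $\beta'$, so the second alternative of Eq. (14) holds at the time of $\beta'$. The witnesses also cross $\beta$, where $z^2=z^1$. Combining the cells gives

$$
R\le\prod_{\rm patches}C\Big(1[z^1=z^3\text{ on the witnesses}]+e^{-N/2}\Big). \tag{15}
$$

*5. Sum over outcomes and classes.* Let $\nu$ be the number of witnesses of a patch with $y_v=-1$. The labels do not depend on the witness variables. By (b), the indicator in Eq. (15) therefore averages to at most $2^{-\nu}$, independently for different patches. Equation (13) yields

$$
\mathbb E_s\|X_{x\lambda\lambda'}\|_2\le f(y)\sqrt{P(x,\lambda)P'(x,\lambda')},\qquad f=\prod_{\rm patches}C\big(2^{-\nu/2}+e^{-N/4}\big).
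$$

By Cauchy–Schwarz, it remains to bound $\sum_xf\,\big(\sum_\lambda\sqrt{P(x,\lambda)}\big)^2$ and the same sum for $P'$.

The labels are functions of $\zeta$ and $y$ on $U$. By (a), their distribution $P(\lambda|y)$ is a product over groups. Cauchy–Schwarz with weights $\sqrt{P(\lambda|y)}$, followed by the sum over $x$ at fixed $y$, gives

$$
\sum_xf\Big(\sum_\lambda\sqrt{P(x,\lambda)}\Big)^2\le\mathbb E_y\Big[f\prod_{\text{groups }G}\Lambda_G\Big],\qquad
\Lambda_G=\Big(\sum_{\lambda_G}\sqrt{P(\lambda_G|y)}\Big)^2. \tag{16}
$$

For a single, direct evaluation gives $\mathbb E_y\Lambda_G=1+q$.

For a tuple, $\Lambda_G\le1+8\sqrt{P(\lambda_G\ne0|y)}$. Given $y$, a nonzero label requires a sum of $k$ independent centered variables, each bounded by $2$, to have modulus at least $k/2$. Bennett's moment bound [14] gives, for any $a>0$,

$$
P(\lambda_G\ne0|y)\le2e^{-ak/2}\prod_{v\in G}\Big[1+\tfrac14(e^{2a}-1-2a)\,\mathrm{Var}(\zeta_v|y_v)\Big].
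$$

The right side depends only on the $y_v$ of the tuple, and $\mathbb E_y\mathrm{Var}(\zeta_v|y_v)\le q$. Choose $e^{2a}=1+1/q$ and use $(q+\frac12)\ln(1+1/q)\ge1$. The mean of the right side is then at most $2[q/(1+q)]^{k/8}$. For $k\ge16$, the resulting bound on $\Lambda_G$ has mean at most $1+24\cdot2^{-k/16}q$.

The groups and witnesses are disjoint, so with these bounds the expectation in Eq. (16) factorizes. A patch has at most $w/280$ singles and at most $5N$ tuples. By our choice of constants, they contribute at most $e^{qw/140}$ together. Condition 3 gives

$$
\mathbb E_y2^{-\nu/2}\le\Big[1-\frac q2\big(1-2^{-1/2}\big)\Big]^{w/10}\le e^{-qw/70},
$$

and $e^{-N/4}\le e^{-qw/70}$ as well. Including the factor from step 1, each patch contributes at most $Ce^{-qw/140}$. This is Eq. (12). ∎

### Nonresonant couplings

For an ensemble with no resonant sites, take $m\ge6$ and $h_i\in[0.1,0.7]+\pi\mathbb Z$. Draw $e^{mr}J_{i,i+r}$ from $[0.9,1]$ when $\lfloor i/r\rfloor$ is even, and from $[0.1,0.2]$ when it is odd.

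The two couplings at distance $r$ from a site then come from different intervals. The terms at the smallest distance $r$ in Eq. (5) therefore sum to a number at least $0.1e^{-mr}$ away from $\pi\mathbb Z$. The remaining terms total at most $8e^{-mr}/(e^m-1)\le0.05e^{-mr}$. Every site is thus $1/20$-nonresonant.

For the uniform ensemble, fix $r$ and let $r'$ be the least integer with $e^{-mr'}\le\gamma e^{-2mr}$. The terms beyond distance $r'$ total at most $\gamma e^{-2mr}$. A violation of Eq. (5) therefore puts the truncated sum within $2\gamma e^{-2mr}$ of $\pi\mathbb Z$.

For a given vector $n$, integrate over one parameter at distance $r$ with a nonzero coefficient. This bounds the probability of that event by $C\gamma e^{-mr}$. For $m\ge9$, the number of truncated vectors is at most $81^{r'-r+1}\le81^{r+2}\gamma^{-1/2}$. Summing over $r$ shows that a site is resonant with probability at most $C\sqrt\gamma$.

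Finally, take $\gamma=p^b$. With probability at least $1/2$, no resonant site lies within distance $cp^{-b/2}$ of the cut. Theorem 2 then gives the bound for the uniform ensemble stated in the main text.
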